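\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hA}{\widehat{\A}}
\newcommand{\OA}{\cO_A}
\newcommand{\OI}{\cO_\infty}
\newcommand{\hOA}{\widehat{\cO}_A}
\newcommand{\OATI}{\cO_{A^{t\infty}}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
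\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\bKK}{\mathbf{KK}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}

\title{Reciprocal group actions on Kirchberg algebras\\ and Cuntz--Krieger algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend reciprocal duality from Kirchberg algebras to their group actions and classifying spaces. For a unital UCT Kirchberg algebra $\A$ with finitely generated $\K$-groups, we construct a homotopy equivalence $B\Aut(\A)\simeq B\Aut(\hA)$ which matches the classifying maps of reciprocal actions. We prove that the gauge action on a simple Cuntz--Krieger algebra $\OA$, and more generally the action of its whole quasi-free group, is reciprocal to the corresponding action on $\hOA$. The theorem of Matsumoto and Sogabe on gauge actions in fundamental groups follows by applying $\pi_2$. We also show that the outer actions of a countable torsion-free amenable group on $\A$ and on $\hA$ correspond bijectively up to very strong cocycle conjugacy.
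\end{abstract}

\tableofcontents

\section{Introduction and Preliminaries}
\subsection{Introduction}

Kaminker and Putnam \cite{KP} found that the Cuntz--Krieger algebras of a matrix and of its transpose are dual in $\KK$-theory, up to a suspension. The general notion behind this example is the Spanier--Whitehead $\K$-dual $D(\A)$ of Kaminker and Schochet \cite{KS}. Sogabe \cite{So} discovered a variant which takes units into account. Let us call a unital UCT Kirchberg algebra with finitely generated $\K$-groups a Kirchberg algebra \emph{of finite type}, and let $C_\A$ be the mapping cone of the unit map $u_\A:\bbC\to\A$. Each $\A$ of finite type has a unique partner $\hA$ of finite type, its reciprocal dual, with
\[
\hA\sim_{\KK}D(C_\A),\qquad \A\sim_{\KK}D(C_{\hA}).
\]
Sogabe showed that $\Aut(\A)$ and $\Aut(\hA)$ have isomorphic homotopy groups. He also constructed a natural bijection $[X,B\Aut(\A)]\cong[X,B\Aut(\hA)]$ for finite CW complexes $X$. He pointed out in \cite[Section 1]{So} that no maps between the two classifying spaces were known, and left open whether there is such a bijection for based homotopy sets.

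Matsumoto and Sogabe \cite{MS} realized the reciprocal dual $\hOA$ of a simple Cuntz--Krieger algebra by generators and relations; see \cite{MS2,MS3} for later developments. Their model carries a gauge action $\hat\gamma^A$, and they proved \cite[Theorem 7.1]{MS} that
\begin{equation}\label{eq:MS}
(\pi_1(\Aut(\OA)),[\gamma^A])\cong(\pi_1(\Aut(\hOA)),[\hat\gamma^A]).
\end{equation}
More recently, Kamikawa \cite{Kam} computed homotopy groups of equivariant automorphism groups as a step towards an equivariant reciprocality, which he notes had not yet been formulated.

In this paper we develop such a theory, and obtain a much stronger form of \eqref{eq:MS}. Let $G$ be a second countable locally compact group. An action of $G$ is \emph{dualizable} if it has a nuclear Spanier--Whitehead dual in $\KK^G$. Actions on unital algebras $\A,\B$ are \emph{reciprocal} if some duality in $\KK^G$ between $C_\A$ and $\B$ turns the evaluation $C_\A\to\bbC$ into $u_\B$. We call an action \emph{admissible} if it is amenable and isometrically shift-absorbing, as in the classification of Gabe and Szab\'o \cite{GS}. For a countable amenable group acting on a Kirchberg algebra, this just means outer. We begin with the general construction.

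\begin{theorem}[Theorems \ref{thm:actions} and \ref{thm:realization}]\label{thm:main0}
Let $\A$ be a Kirchberg algebra of finite type. Let $G$ be exact with the Haagerup property, for instance amenable. Reciprocality is a bijection between the dualizable admissible actions of $G$ on $\A$ and those on $\hA$, both taken up to very strong cocycle conjugacy (up to conjugacy if $G$ is compact). If $G$ is moreover discrete and torsion-free, every action of $G$ on $\A$ or $\hA$ is dualizable.
\end{theorem}

Section \ref{sec:classifying} contains our first main result.

\begin{theorem}[Theorem \ref{thm:classifying}]\label{thm:main1}
For every Kirchberg algebra $\A$ of finite type there is a homotopy equivalence
\[
\Phi_\A:B\Aut(\A)\longrightarrow B\Aut(\hA),
\]
with inverse $\Phi_{\hA}$, such that $\Phi_\A\circ B\alpha\simeq B\beta$ for every second countable locally compact group $G$ and all reciprocal actions $\alpha,\beta$ of $G$ on $\A,\hA$.
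\end{theorem}

This answers Sogabe's question affirmatively, for arbitrary CW complexes. Our second main result, proved in Section \ref{sec:CK}, identifies reciprocal actions explicitly. Let $G_A\subset U(N)$ be the compact group of unitary matrices which act on $\OA$ by linear substitution of the generators. It contains $\bbT^N$ and the permutation symmetries of $A$, and it is $U(N)$ for the Cuntz algebra $\cO_N$.

\begin{theorem}[Theorem \ref{thm:CK} and Corollary \ref{cor:gauge}]\label{thm:main2}
Let $A$ be an $N\times N$ irreducible non-permutation matrix with entries in $\{0,1\}$. The quasi-free actions $\rho,\hat\rho$ of $G_A$ on $\OA,\hOA$ are reciprocal, and so are the gauge actions $\gamma^A,\hat\gamma^A$. Hence
\[
\Phi_{\OA}\circ B\rho\simeq B\hat\rho\ \text{ on }BG_A,\qquad
\Phi_{\OA}\circ B\gamma^A\simeq B\hat\gamma^A\ \text{ on }B\bbT.
\]
\end{theorem}

The isomorphism \eqref{eq:MS} uses only the restriction of the last homotopy to the $2$-sphere in $B\bbT=\bbC P^\infty$.

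For groups with torsion we claim no canonical partner for a non-dualizable action. In Section \ref{sec:realization} we show that a partner with the right classifying map exists nevertheless.

\begin{theorem}[Corollary \ref{cor:partner}]\label{thm:main3}
Let $G$ be a compact Lie group or a countable exact group with the Haagerup property. For every action $\alpha$ of $G$ on a Kirchberg algebra $\A$ of finite type there is an action $\beta$ on $\hA$ with $\Phi_\A\circ B\alpha\simeq B\beta$.
\end{theorem}

The examples in Section \ref{sec:examples} show that classifying maps detect more than classes in $\pi_1$, and that Theorem \ref{thm:main0} fails for ordinary cocycle conjugacy.

The idea of viewing reciprocality as the dual of the sequence $C_\A\to\bbC\to\A$ is Sogabe's \cite{So}. We carry it out in the stable $\infty$-category of $\KK$-theory \cite{LN,BEL,Bu}, where cones and duals are functorial. The link with automorphism groups, Proposition \ref{prop:component}, is a space-level form of results of Phillips \cite{Ph} and Dadarlat \cite{Da}. Non-equivariant duality for Cuntz--Pimsner algebras was studied through Pimsner's exact sequences in \cite{RRS}. Our use of the Baum--Connes machinery for torsion-free groups follows Meyer \cite{Me21}.

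\subsection{Preliminaries}

All $C^*$-algebras are separable, $\otimes$ is the minimal tensor product, $S=C_0(0,1)$, and $\cK$ denotes the compact operators. A Kirchberg algebra is a simple nuclear purely infinite $C^*$-algebra; a unit and the UCT are assumed only when stated. Acting groups are second countable and locally compact. Sets of $*$-homomorphisms carry the point-norm topology. Spaces are replaced by their singular complexes whenever we speak of homotopy types. In particular, the classifying space $B\Gamma$ of a topological group is the homotopy coherent nerve of the one-object category $\Gamma$. We write $[X,Y]$ for free homotopy classes.

For unital $\A$, let $\End(\A)$ be the space of unital endomorphisms, and $\End(\A)^*$ the subspace of those which are invertible in $\KK(\A,\A)$. Besides the Kirchberg--Phillips classification we use the following two theorems.

\begin{theorem}\label{thm:PD}\leavevmode
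\begin{enumerate}
\item \textup{\cite[Theorem 4.1.1]{Ph}} Let $\D$ be unital, simple and nuclear, and let $\B$ be unital. The homotopy classes of $*$-homomorphisms $\varphi:\D\to\B\otimes\OI\otimes\cK$ with $\varphi(1)$ full correspond bijectively, through their $\KK$-classes, to $\KK(\D,\B)$.
\item \textup{\cite[Proposition 5.8]{Da}} For a unital Kirchberg algebra $\A$ and a connected finite CW complex $X$, the map $[X,\Aut(\A)]\to[X,\End(\A)^*]$ is bijective.
\end{enumerate}
\end{theorem}

An action is isometrically shift-absorbing if there is an equivariant linear map $\mathfrak{s}$ from $L^2(G)^{\oplus\infty}$ to the continuous part of Kirchberg's central sequence algebra with $\mathfrak{s}(\xi)^*\mathfrak{s}(\eta)=\langle\xi,\eta\rangle1$. This property and amenability both pass to stabilizations, cocycle perturbations and invariant full corners, and the tensor product of any action with an amenable one is amenable; see \cite{GS,BEW}.

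Actions $\alpha,\beta$ on unital algebras are \emph{very strongly cocycle conjugate} if $\alpha$ is conjugate to the perturbation of $\beta$ by a cocycle of the form $w_g=\lim_{t\to\infty}v_t\beta_g(v_t)^*$. Here $(v_t)$ is a continuous path of unitaries and the convergence is uniform on compact sets.

\begin{theorem}[{\cite[Theorems D, E, 6.2 and Section 6]{GS}}]\label{thm:GS}
Let $G$ be exact.
\begin{enumerate}
\item Every amenable action on a nuclear $C^*$-algebra embeds equivariantly, by a $\KK^G$-equivalence, into an admissible action on a stable Kirchberg algebra.
\item Let $\alpha,\beta$ be admissible actions on Kirchberg algebras $\A,\B$, with $\beta$ conjugate to $\beta\otimes\id_\cK$. Every element of $\KK^G(\A,\B)$ is the class of an equivariant embedding $(\A,\alpha)\to(\B,\Ad w\circ\beta)$, for some $\beta$-cocycle $w$, followed by the $\KK^G$-equivalence to $(\B,\beta)$ given by $w$.
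\item Admissible actions on unital Kirchberg algebras $\A,\B$ are very strongly cocycle conjugate if and only if some $\KK^G$-equivalence carries $[u_\A]\in\KK^G(\bbC,\A)$ to $[u_\B]$. For compact $G$ this is equivalent to conjugacy.
\item If $G$ has the Haagerup property, it has an amenable action on $\OI$ for which $\bbC\to\OI$ is a $\KK^G$-equivalence.
\end{enumerate}
\end{theorem}

\section{Reciprocal duality and equivariant $\KK$-theory}
\subsection{Reciprocal duality for pointed objects}

In this subsection we isolate the formal part of reciprocality. A \emph{tensor category} will mean a stable symmetric monoidal $\infty$-category $\cC$ whose tensor product is exact in each variable. A \emph{tensor functor} is an exact symmetric monoidal functor. Our reference is \cite{HA}. The unit is written $\one$, mapping spaces are written $\Map$, and morphisms are composed from right to left.

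The dualizable objects form a stable subcategory of $\cC$. On it, the dual $D$ is an exact contravariant functor with $D\one\simeq\one$ and $DD\simeq\id$. Indeed, in the Ind-completion of $\cC$ the dual is the internal hom into $\one$, and both sides of the dualizability condition $\underline{\Hom}(X,\one)\otimes Y\simeq\underline{\Hom}(X,Y)$ are exact in $X$.

A \emph{pointed object} is a pair $(X,u)$ with $u:\one\to X$. We write $(X,u)\cong(Y,v)$ if there is an equivalence $f:X\to Y$ with $fu\simeq v$. This is the same as equivalence in the slice category $\cC_{\one/}$.

\begin{definition}
Let $(X,u)$ be a pointed object with $X$ dualizable, and let $e:F\to\one$ be the fiber of $u$. The \emph{reciprocal} of $(X,u)$ is $(X,u)^\wedge=(DF,De)$.
\end{definition}

Its isomorphism class depends only on that of $(X,u)$.

\begin{lemma}\label{lem:formal}
We have $(X,u)^{\wedge\wedge}\cong(X,u)$, and tensor functors preserve reciprocals.
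\end{lemma}
\begin{proof}
The dual of the fiber sequence $F\to\one\to X$ is a fiber sequence $DX\to\one\to DF$. Thus the fiber of $De$ is $Du$, whose dual is $u$. Tensor functors preserve the unit, fibers and duals.
\end{proof}

The next lemma computes a reciprocal from a presentation.

\begin{lemma}\label{lem:matrix}
Let $h:P\to Q$, $m:Q\to P$ and $u:\one\to P$ be morphisms of dualizable objects, and denote duals by primes. Let $q:P\to X$ be the cofiber of $1-mh:P\to P$. Then $(X,qu)^\wedge$ is the cofiber of
\begin{equation}\label{eq:column}
\begin{bmatrix}1-m'h'\\-u'h'\end{bmatrix}:Q'\longrightarrow Q'\oplus\one,
\end{equation}
pointed by the summand $\one$.
\end{lemma}
\begin{proof}
The fiber $e:F\to\one$ of $qu$ is the pullback of $1-mh$ along $u$. So $F$ is the fiber of $[1-mh,\ -u]:P\oplus\one\to P$, and $e$ is its projection to $\one$. By dualizing, $(DF,De)$ is the cofiber of
\begin{equation}\label{eq:column2}
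\begin{bmatrix}1-h'm'\\-u'\end{bmatrix}:P'\longrightarrow P'\oplus\one,
\end{equation}
pointed by $\one$. Now consider
\[
\Theta=\begin{bmatrix}1&-h'\\-m'&1\\-u'&0\end{bmatrix}:P'\oplus Q'\longrightarrow P'\oplus Q'\oplus\one.
\]
Clearing the row and column of the $(2,2)$ entry turns $\Theta$ into the direct sum of $\id_{Q'}$ and \eqref{eq:column2}. Clearing those of the $(1,1)$ entry turns it into the direct sum of $\id_{P'}$ and \eqref{eq:column}. In both cases only multiples of the first two rows are added to other rows, so the automorphisms applied to the target fix the inclusion of $\one$. The three pointed cofibers are therefore isomorphic.
\end{proof}

\subsection{Reciprocal actions}

Let $\Alg^G$ be the category of $G$-$C^*$-algebras and equivariant $*$-homomorphisms. Let $\bKK^G$ be its $\infty$-categorical localization at the morphisms which are $\KK^G$-equivalences. We omit $G$ when it is trivial. The following is due to \cite{LN} for the trivial group and to \cite{BEL} for discrete groups. We recall the argument, since it works for all $G$.

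\begin{proposition}\label{prop:KKG}
$\bKK^G$ is a tensor category whose homotopy category is Kasparov's category $\KK^G$. Extensions with an equivariant completely positive contractive section give fiber sequences. Countable $c_0$-sums are coproducts, so $\bKK^G$ has countable colimits.
\end{proposition}
\begin{proof}
Call a surjection with such a section a fibration. Fibrations are closed under composition and pullback, and $C([0,1],\A)$ is a path object for $\A$. By excision \cite[Section 2.3]{MN}, a fibration is a $\KK^G$-equivalence exactly when its kernel is zero in $\KK^G$. This condition is stable under pullback. So $\Alg^G$ is a category of fibrant objects. By \cite[Section 7.5]{Ci}, the pointed $\infty$-category $\bKK^G$ has finite limits, and pullbacks along fibrations remain pullbacks in it.

The cone extension shows that the loop functor is $S\otimes-$. The reduced Toeplitz extension joins $S\otimes S$ to $\bbC$ by a zigzag of $*$-homomorphisms which are $\KK$-equivalences. Hence the loop functor is invertible and $\bKK^G$ is stable.

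The functor from $\Alg^G$ to the additive homotopy category of $\bKK^G$ is homotopy invariant, stable and split exact. It therefore factors uniquely through $\KK^G$ \cite{Th,Me00}. The universal property of the localization provides the inverse functor.

The functors $-\otimes\B$ preserve $\KK^G$-equivalences, fibrations and pullbacks along fibrations. So the tensor product descends \cite[Proposition 4.1.7.4]{HA} and is exact in each variable. The assertion on sums is \cite[Theorem 2.9]{Kas}.
\end{proof}

Forgetting the action is a tensor functor $\Res:\bKK^G\to\bKK$ preserving countable colimits. An object of $\bKK^G$ is called \emph{nuclear} if it is equivalent to a nuclear $G$-$C^*$-algebra. An action $\alpha$ on a unital algebra $\A$ gives a pointed object $(\A,u_\A)$ of $\bKK^G$, denoted by $\langle\alpha\rangle$. The fiber of $u_\A$ is the evaluation $e_\A:C_\A\to\bbC$.

\begin{definition}
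An action $\alpha$ on a unital nuclear algebra $\A$ is \emph{dualizable} if $\A$ has a nuclear dual in $\bKK^G$. An action $\beta$ on a unital algebra $\B$ is \emph{reciprocal} to $\alpha$ if $\langle\alpha\rangle^\wedge$ is defined and isomorphic to $\langle\beta\rangle$. Equivalently, there is a duality class $\mu\in\KK^G(\bbC,C_\A\otimes\B)$ with $(e_\A\otimes\id_\B)\circ\mu=[u_\B]$.
\end{definition}

Reciprocality is symmetric by Lemma \ref{lem:formal}. For trivial $G$ it agrees with Sogabe's notion, as in the categorical picture of \cite{So}. Indeed, a Kirchberg algebra $\A$ of finite type lies in the stable subcategory generated by $\bbC$, and so does $D(C_\A)$. Hence $(\A,u_\A)^\wedge\cong(\B,u_\B)$ for some Kirchberg algebra $\B$ of finite type. Lemma \ref{lem:formal} gives $\A\simeq D(C_\B)$, so $\B\cong\hA$. Thus
\begin{equation}\label{eq:hat}
(\A,u_\A)^\wedge\cong(\hA,u_{\hA})\quad\text{in }\bKK.
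\end{equation}

\section{General construction of reciprocal actions}

Throughout this section $G$ is exact and has the Haagerup property. Our aim is the following theorem.

\begin{theorem}\label{thm:actions}
Let $\A$ be a Kirchberg algebra of finite type. Every dualizable action $\alpha$ of $G$ on $\A$ has a reciprocal action $\hat\alpha$ on $\hA$ which is admissible and dualizable. The assignment $\alpha\mapsto\hat\alpha$ induces a bijection between the very strong cocycle conjugacy classes of dualizable admissible actions on $\A$ and on $\hA$. For compact $G$ these classes are conjugacy classes.
\end{theorem}

\begin{lemma}\label{lem:models}\leavevmode
\begin{enumerate}
\item The nuclear objects form a stable subcategory of $\bKK^G$ closed under countable colimits.
\item Every pointed nuclear object is isomorphic to $\langle\beta\rangle$ for an admissible action $\beta$ on a unital Kirchberg algebra.
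\end{enumerate}
\end{lemma}
\begin{proof}
Let $x\in\KK^G(X,Y)$ with $X,Y$ nuclear algebras. Tensor with the action in Theorem \ref{thm:GS} (iv), apply Theorem \ref{thm:GS} (i), and tensor with $\cK$. This embeds $X$ and $Y$, by $\KK^G$-equivalences, into Kirchberg algebras to which Theorem \ref{thm:GS} (ii) applies. We obtain a Kirchberg algebra $\B$ with an admissible action, an equivalence $y:Y\to\B$, and an equivariant embedding $\varphi:X\to\B$ with $[\varphi]=yx$.

The fiber of $x$ is equivalent to the mapping cone of $\varphi$, which is nuclear. Suspensions and countable sums of nuclear algebras are nuclear too, and (i) follows by Bott periodicity. For (ii), take $X=\bbC$. Then $p=\varphi(1)$ is a nonzero invariant projection, and the inclusion $p\B p\to\B$ is a $\KK^G$-equivalence carrying $[u_{p\B p}]$ to $yx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:actions}]
The object $D(C_\A)$ is the cofiber of $Du_\A:D\A\to\bbC$, so it is nuclear. By Lemma \ref{lem:models} (ii), $\langle\alpha\rangle^\wedge\cong\langle\hat\alpha\rangle$ for an admissible action $\hat\alpha$ on a unital Kirchberg algebra $\B$. This action has the nuclear dual $C_\A$. Applying $\Res$ and \eqref{eq:hat}, we get $(\B,u_\B)\cong(\hA,u_{\hA})$ in $\bKK$. So $\B\cong\hA$ by the Kirchberg--Phillips theorem.

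By Theorem \ref{thm:GS} (iii), the classes of admissible actions in the statement are exactly the classes under isomorphism of the pointed objects. Hence the assignment is well defined on them. By Lemma \ref{lem:formal}, the same construction for $\hA$ is its inverse.
\end{proof}

Let $\Aut_G(\A)$ be the group of automorphisms commuting with a given action.

\begin{corollary}
For reciprocal admissible actions of a compact group $G$ on $\A$ and $\hA$, we have $\pi_n(\Aut_G(\A))\cong\pi_n(\Aut_G(\hA))$ for all $n\ge1$.
\end{corollary}
\begin{proof}
Kamikawa \cite{Kam} proved that $\pi_n(\Aut_G(\A))\cong\KK^G(C_\A,S^{n+1}\A)$. By duality this group is $\K^G_{n+1}(\hA\otimes\A)$, which is symmetric in the two actions.
\end{proof}

\section{The classifying spaces $B\Aut(\A)$ and $B\Aut(\hA)$}\label{sec:classifying}

This section is devoted to the following theorem, in which $G$ is arbitrary and no admissibility is assumed.

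\begin{theorem}\label{thm:classifying}
For every Kirchberg algebra $\A$ of finite type there is a map $\Phi_\A:B\Aut(\A)\to B\Aut(\hA)$ such that
\begin{enumerate}
\item $\Phi_\A$ and $\Phi_{\hA}$ are mutually inverse homotopy equivalences;
\item $\Phi_\A\circ B\alpha\simeq B\beta$ whenever $\alpha,\beta$ are reciprocal actions of a group $G$ on $\A,\hA$.
\end{enumerate}
\end{theorem}

\subsection{$B\Aut(\A)$ as a space of pointed objects}

Let $\Alg_h$ be the coherent nerve of the topological category of $C^*$-algebras. Since the tensor product of $*$-homomorphisms is continuous, $\Alg\to\Alg_h$ is a symmetric monoidal functor. It is the localization at the homotopy equivalences; see \cite[Proposition 3.5]{Bu}, and \cite[Remark 3.6]{BD} for separable algebras. Hence $\Alg\to\bKK$ factors through a symmetric monoidal functor $\Alg_h\to\bKK$. In particular we have natural maps of spaces
\[
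k:\Hom(\A,\B)\longrightarrow\Map(\A,\B).
\]
For a finite simplicial complex $X$, let $\B^X$ be the limit in $\bKK$ of the constant diagram on $X$ with value $\B$.

\begin{lemma}\label{lem:cotensor}
The family of evaluations $X\to\Hom(C(X,\B),\B)$ induces an equivalence $C(X,\B)\to\B^X$. Consequently $[X,\Map(\A,\B)]\cong\KK(\A,C(X,\B))$, and under this bijection $k$ sends a family $X\to\Hom(\A,\B)$ to the class of the associated $*$-homomorphism $\A\to C(X,\B)$.
\end{lemma}
\begin{proof}
The morphism is natural in $X$, and is an equivalence if $X$ is empty or a simplex. Both sides turn a union of two subcomplexes into a pullback, because restriction to a subcomplex has a completely positive contractive section. Induction on the number of simplices proves the first assertion. For the second, note that a family is the composite of its associated $*$-homomorphism with the evaluations.
\end{proof}

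\begin{lemma}\label{lem:simple}
Let $Z$ be a loop space and $f:Y\to Z$ a map. If $[X,Y]\to[X,Z]$ is bijective when $X$ is a point or a sphere $S^n$, $n\ge1$, then $f$ is a weak equivalence.
\end{lemma}
\begin{proof}
The map is bijective on components. It is injective on homotopy groups, because a freely null-homotopic sphere is null-homotopic as a based map. The image of $\pi_n(Y,y)$ meets every orbit of $\pi_1(Z,f(y))$ in $\pi_n(Z,f(y))$. These orbits are points since $Z$ is a loop space.
\end{proof}

Let $\cM$ be the maximal $\infty$-groupoid in $\bKK_{\bbC/}$. For a space $X$, the functor category $\Fun(X,\bKK)$ is a tensor category under the pointwise operations. Its pointed objects are the maps $X\to\cM$, and isomorphism of pointed objects is homotopy of maps.

For unital $\A$ we have the tautological functor $B\Aut(\A)\to\Alg_h\to\bKK$. Since automorphisms fix $u_\A$, it is a pointed object of $\Fun(B\Aut(\A),\bKK)$. We denote it by
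\[
\kappa_\A:B\Aut(\A)\longrightarrow\cM.
\]

\begin{proposition}\label{prop:component}
For a unital Kirchberg algebra $\A$, the map $\kappa_\A$ is an equivalence onto the component of $(\A,u_\A)$.
\end{proposition}
\begin{proof}
For $\D=\A$ or $\bbC$, let $H(\D)$ be the space of nonzero $*$-homomorphisms $\D\to\A\otimes\cK$. Composition with $u_\A$ gives a commutative square
\[
\begin{CD}
H(\A)@>{k}>>\Map(\A,\A\otimes\cK)\\
@VVV @VVV\\
H(\bbC)@>{k}>>\Map(\bbC,\A\otimes\cK).
\end{CD}
\]
For a finite complex $X$, a map $X\to H(\D)$ is the same as a $*$-homomorphism $\D\to C(X,\A)\otimes\cK$ sending $1$ to a full projection. As $\A\cong\A\otimes\OI$, Theorem \ref{thm:PD} (i) and Lemma \ref{lem:cotensor} show that the horizontal maps are bijective on $[X,-]$. Their targets are loop spaces because $\bKK$ is stable. So they are weak equivalences by Lemma \ref{lem:simple}.

The left vertical map is $\varphi\mapsto\varphi(1)$. A projection $q$ near a given projection $p$ is conjugate to $p$ by a unitary depending continuously on $q$. Hence this map is locally trivial, and in particular a Serre fibration. Its fiber over $1\otimes e_{11}$ is $\End(\A)$. The corner embedding $\A\to\A\otimes\cK$ is an equivalence in $\bKK$, so the corresponding homotopy fiber on the right is the endomorphism space of $(\A,u_\A)$ in $\bKK_{\bbC/}$. Thus the natural map from $\End(\A)$ to this endomorphism space is a weak equivalence.

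Restricting to invertible components, we get a weak equivalence $\End(\A)^*\to\Omega\cM$, where loops are based at $(\A,u_\A)$. Its composite with $\Aut(\A)\to\End(\A)^*$ is $\Omega\kappa_\A$. This is a weak equivalence by Theorem \ref{thm:PD} (ii) and Lemma \ref{lem:simple}.
\end{proof}

So for a connected space $X$, the assignment $f\mapsto f^*\kappa_\A$ identifies $[X,B\Aut(\A)]$ with the isomorphism classes of pointed objects of $\Fun(X,\bKK)$ whose value at a point is isomorphic to $(\A,u_\A)$.

\subsection{Classifying maps of reciprocal actions}

Let $i$ be the inclusion of the base point in $BG$.

\begin{lemma}\label{lem:borel}
There is a tensor functor $b:\bKK^G\to\Fun(BG,\bKK)$ preserving countable colimits, such that $i^*b\simeq\Res$ and $b\langle\alpha\rangle\cong(B\alpha)^*\kappa_\A$ for every action $\alpha$ on a unital algebra $\A$.
\end{lemma}
\begin{proof}
Regard $\Alg^G$ as a discrete category and $G$ as a one-object topological category. For $\varphi:(\A,\alpha)\to(\B,\beta)$, the rule $(\varphi,g)\mapsto\beta_g\circ\varphi$ defines a continuous functor from $\Alg^G\times G$ to the topological category of $C^*$-algebras. Tensor products carry the diagonal action, so the same rule defines a functor on the categories of operators which encode the monoidal structures. Taking coherent nerves gives symmetric monoidal functors
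\[
\Alg^G\longrightarrow\Fun(BG,\Alg_h)\longrightarrow\Fun(BG,\bKK).
\]
By construction the composite sends $u_\A$ to $(B\alpha)^*\kappa_\A$, and following it by $i^*$ forgets the action.

Since $BG$ is connected, $i^*$ detects equivalences. So the composite inverts $\KK^G$-equivalences and descends to a symmetric monoidal functor $b$ with $i^*b\simeq\Res$. Both $i^*$ and $\Res$ preserve finite limits and countable colimits, hence so does $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classifying}]
For a space $X$, an object of $\Fun(X,\bKK)=\lim_X\bKK$ is dualizable if all its values are \cite[Proposition 4.6.1.11]{HA}. Hence $\kappa_\A$ has a reciprocal $\kappa_\A^\wedge$. Its value at the base point is $(\hA,u_{\hA})$, by Lemma \ref{lem:formal} and \eqref{eq:hat}. Proposition \ref{prop:component} now gives a map $\Phi_\A$, unique up to homotopy, with
\[
\Phi_\A^*\kappa_{\hA}\cong\kappa_\A^\wedge.
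\]
Pullback along a map of spaces is a tensor functor. So Lemma \ref{lem:formal} yields
\[
(\Phi_{\hA}\circ\Phi_\A)^*\kappa_\A\cong\Phi_\A^*(\kappa_{\hA}^\wedge)\cong(\Phi_\A^*\kappa_{\hA})^\wedge\cong\kappa_\A^{\wedge\wedge}\cong\kappa_\A.
\]
Therefore $\Phi_{\hA}\circ\Phi_\A\simeq\id$, and (i) follows by symmetry. For reciprocal $\alpha,\beta$, Lemmas \ref{lem:formal} and \ref{lem:borel} give
\[
(\Phi_\A\circ B\alpha)^*\kappa_{\hA}\cong((B\alpha)^*\kappa_\A)^\wedge\cong b(\langle\alpha\rangle^\wedge)\cong b\langle\beta\rangle\cong(B\beta)^*\kappa_{\hA},
\]
which proves (ii).
\end{proof}

\begin{corollary}\label{cor:based}
For every based CW complex $X$, the based homotopy sets $[X,B\Aut(\A)]_0$ and $[X,B\Aut(\hA)]_0$ are in natural bijection. For reciprocal actions $\alpha,\beta$ there are group isomorphisms $\pi_n(\Aut(\A))\to\pi_n(\Aut(\hA))$, $n\ge0$, sending $\alpha_*(x)$ to $\beta_*(x)$ for all $x\in\pi_n(G)$.
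\end{corollary}
\begin{proof}
Any deformation of $\Phi_\A$ to a based map gives the first assertion. For the second, deform $\Phi_\A$ along the path traced by the base point under a homotopy $\Phi_\A\circ B\alpha\simeq B\beta$. Then both the map and the homotopy may be taken based. Apply $\pi_{n+1}$.
\end{proof}

\section{Quasi-free actions on $\OA$ and $\hOA$}\label{sec:CK}

Let $A$ be an $N\times N$ irreducible non-permutation matrix with entries in $\{0,1\}$, and let $S_1,\dots,S_N$ be the canonical generators of $\OA$. We use the model of \cite[Section 4.3]{MS}. Let $\OATI$ be the universal unital $C^*$-algebra generated by partial isometries $T_1,T_2,\dots$ with mutually orthogonal ranges such that
\begin{equation}\label{eq:relations}
T_i^*T_i=\sum_{j=1}^NA(j,i)T_jT_j^*+P_N\quad(i\le N),\qquad T_i^*T_i=1\quad(i>N),
\end{equation}
where $P_N=1-\sum_{j=1}^NT_jT_j^*$. It is shown there that $\OATI$ is a Kirchberg algebra and that $\hOA\cong P_N\OATI P_N$. The gauge action $\hat\gamma^A$ is the restriction of $T_i\mapsto zT_i$, $i\ge1$.

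Put $\Pi_A=\sum_{i,j}A(i,j)\,e_{ii}\otimes e_{jj}\in M_N\otimes M_N$ and
\[
G_A=\{g\in U(N)\mid g\otimes g\text{ commutes with }\Pi_A\}.
\]
The product $S_iS_j$ vanishes exactly when $A(i,j)=0$, and the other products are linearly independent. So a unitary matrix $g$ can act on $\OA$ by $S_i\mapsto\sum_kg_{ki}S_k$ only if it lies in $G_A$. Let $\cH=\ell^2(\{N+1,N+2,\dots\})$.

\begin{theorem}\label{thm:CK}
Let $G$ be a compact group, $\pi:G\to G_A$ a continuous homomorphism, and $\sigma$ a unitary representation of $G$ on $\cH$. The formulas
\[
\rho_g(S_i)=\sum_k\pi(g)_{ki}S_k,\qquad\hat\rho_g(T_i)=\sum_k(\pi\oplus\sigma)(g)_{ki}T_k
\]
define actions on $\OA$ and $\OATI$. The second one fixes $P_N$, and its restriction to $\hOA$ is reciprocal to $\rho$.
\end{theorem}

The quasi-free actions in Theorem \ref{thm:main2} are those with $\pi=\id$ and any $\sigma$.

\subsection{Equivariant Pimsner sequences}

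Let $P,Q$ be finite $G$-sets. A \emph{bundle} $W$ over $P\times Q$ is a family of separable Hilbert spaces $W_{p,q}$ with a unitary representation of $G$ on their sum such that $gW_{p,q}=W_{gp,gq}$. It is an equivariant $C(P)$--$C(Q)$-correspondence. If it is finite dimensional, it defines a morphism $[W]:C(P)\to C(Q)$ in $\KK^G$, and
\[
[W'][W]=[WW'],\qquad\text{where }(WW')_{p,r}=\bigoplus_qW_{p,q}\otimes W'_{q,r}.
\]
The trivial line bundle supported on the diagonal of $P\times P$ gives morphisms $\bbC\to C(P\times P)$ and $C(P\times P)\to\bbC$. By the product formula they make $C(P)$ self-dual, and
\begin{equation}\label{eq:transpose}
D[W]=[W^t],\qquad\text{where }W^t_{q,p}=W_{p,q}.
\end{equation}

Let $W$ be a bundle over $V\times V$ without zero rows or columns. Let $V_0$ be the set of $v$ for which $\bigoplus_wW_{v,w}$ is finite dimensional, and let $W_0$ be the restriction of $W$ to $V_0\times V$. The Toeplitz algebra $\cT_W$ is the universal algebra generated by projections $E_v$ with sum $1$ and a $C(V)$-bimodule map $t$ on $W$ with $t(\xi)^*t(\eta)=\langle\xi,\eta\rangle\in C(V)$. For $v\in V_0$ put $F_v=\sum t(\xi)t(\xi)^*$, where $\xi$ runs over orthonormal bases of all the $W_{v,w}$. The Cuntz--Pimsner algebra $\cO_W$ is the quotient by the relations $E_v=F_v$, $v\in V_0$. Both algebras carry actions of $G$. The following is the equivariant form of Pimsner's exact sequence.

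\begin{lemma}\label{lem:Pimsner}
Let $\iota:C(V_0)\to C(V)$ be the inclusion. The canonical map $C(V)\to\cO_W$ is the cofiber of $\iota-[W_0]$ in $\bKK^G$.
\end{lemma}
\begin{proof}
The inclusion $j:C(V)\to\cT_W$ is a $\KK^G$-equivalence \cite[Theorem 4.4 and Remark 4.10]{Pi}. The map $d:\delta_v\mapsto E_v-F_v$ embeds $C(V_0)$ equivariantly as a full corner of the kernel of $\cT_W\to\cO_W$ \cite[Section 3]{Pi}. This quotient map has an equivariant completely positive contractive section, by nuclearity and averaging over $G$. So $\cO_W$ is the cofiber of $d:C(V_0)\to\cT_W$.

Now $j\iota$ is the orthogonal sum of $d$ and $f:\delta_v\mapsto F_v$. The map $\xi\otimes x\mapsto t(\xi)x$ is an equivariant isomorphism of correspondences $W_0\otimes_{C(V)}\cT_W\to f(1)\cT_W$, so $[f]=j[W_0]$. Hence $[d]=j(\iota-[W_0])$.
\end{proof}

\subsection{Reciprocality of the quasi-free actions}

Regard the rows and columns of $A$ as diagonal matrices
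\[
r_i=\sum_jA(i,j)e_{jj},\qquad c_j=\sum_iA(i,j)e_{ii},
\]
and let $\sR=\{r_i\}$ and $\sC=\{c_j\}$ be the sets of distinct ones.

\begin{lemma}\label{lem:rows}
If $g\in G_A$ and $g_{ki}\ne0$, then $gr_ig^*=r_k$ and $gc_ig^*=c_k$. If also $g_{lj}\ne0$, then $A(k,l)=A(i,j)$.
\end{lemma}
\begin{proof}
We have $\Pi_A=\sum_ie_{ii}\otimes r_i=\sum_jc_j\otimes e_{jj}$. Take the $(k,i)$ block of the identity $(g\otimes g)\Pi_A=\Pi_A(g\otimes g)$ in either tensor factor. This gives $g_{ki}\,gr_i=g_{ki}\,r_kg$ and $g_{ki}\,gc_i=g_{ki}\,c_kg$. The $(l,j)$ entry of the first equation gives the last assertion.
\end{proof}

Thus $G$ acts on $\sR$ and $\sC$ through $\Ad\pi$. Define bundles $H$ over $\sC\times\sR$, $M$ over $\sR\times\sC$ and $U$ over $\{*\}\times\sC$ by
\[
H_{c,r}=\operatorname{span}\{e_i\in\bbC^N\mid c_i=c,\ r_i=r\},\qquad M_{r_i,c_j}=\bbC^{A(i,j)},\qquad U_{*,c}=\bbC.
\]
The group acts on $H$ by $\pi$, and on $M$ and $U$ by permuting the copies of $\bbC$. This makes sense by Lemma \ref{lem:rows}, and because $A(i,j)$ depends only on $r_i$ and $c_j$. Put $h=[H]$, $m=[M]$ and $u=[U]$. Note that $u$ is the unit map of $C(\sC)$.

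\begin{proof}[Proof of Theorem \ref{thm:CK}]
We first describe $\OA$. The bundle $HM$ over $\sC\times\sC$ has an orthonormal basis of vectors $(i,c)\in(HM)_{c_i,c}$, indexed by the pairs with $M_{r_i,c}\ne0$. The action is $g(i,c)=\sum_k\pi(g)_{ki}(k,gc)$. Consider the substitutions
\[
E_c=\sum_{j:\,c_j=c}S_jS_j^*,\quad t(i,c)=S_iE_c,\qquad\text{and conversely}\qquad S_i=\sum_ct(i,c).
\]
The Cuntz--Krieger relations say that $\sum_cE_c=1$ and that $S_i^*S_i$ is the sum of the $E_c$ with $M_{r_i,c}\ne0$. So the substitutions respect the relations on both sides and give an isomorphism $\cO_{HM}\cong\OA$. The action of $G$ on $\cO_{HM}$ becomes $\rho$. By Lemma \ref{lem:Pimsner}, $\langle\rho\rangle$ is the cofiber of $1-mh$ on $C(\sC)$, pointed by the image of $u$.

We next describe $\OATI$. Let $V=\sR\sqcup\{*\}$ and define a bundle $W$ over $V\times V$ by
\[
W|_{\sR\times\sR}=H^tM^t,\qquad W|_{\sR\times\{*\}}=H^tU^t,\qquad W_{*,v}=\cH\quad(v\in V).
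\]
It has an orthonormal basis consisting of the vectors
\begin{align*}
(i,r)&\in W_{r_i,r}&&(i\le N,\ M_{r,c_i}\ne0),\\
(i,*)&\in W_{r_i,*}&&(i\le N),\\
(i,v)&\in W_{*,v}&&(i>N,\ v\in V),
\end{align*}
and $G$ acts by $g(i,v)=\sum_k(\pi\oplus\sigma)(g)_{ki}(k,gv)$. Put
\[
E_r=\sum_{j\le N:\,r_j=r}T_jT_j^*,\qquad E_*=P_N,\qquad t(i,v)=T_iE_v,
\]
and conversely $T_i=\sum_vt(i,v)$. The relations \eqref{eq:relations} say that $T_i^*T_i$ is the sum of the $E_v$ for which $(i,v)$ is a basis vector. As before we obtain $\cO_W\cong\OATI$. The action becomes $\hat\rho$, and it fixes $E_*=P_N$.

Here $V_0=\sR$. By Lemma \ref{lem:Pimsner} and \eqref{eq:transpose}, the pointed object $(\OATI,[P_N])$ is the cofiber of
\[
\begin{bmatrix}1-Dm\,Dh\\-Du\,Dh\end{bmatrix}:C(\sR)\longrightarrow C(\sR)\oplus\bbC,
\]
pointed by the summand $\bbC$. This is $\langle\rho\rangle^\wedge$ by Lemma \ref{lem:matrix}. Finally, the inclusion of the invariant full corner $\hOA$ in $\OATI$ is a $\KK^G$-equivalence sending the unit to $P_N$.
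\end{proof}

\begin{corollary}\label{cor:gauge}
In the situation of Theorem \ref{thm:CK}, $\Phi_{\OA}\circ B\rho\simeq B\hat\rho$. In particular $\gamma^A$ and $\hat\gamma^A$ are reciprocal, $\Phi_{\OA}\circ B\gamma^A\simeq B\hat\gamma^A$, and \eqref{eq:MS} holds.
\end{corollary}
\begin{proof}
The first assertion follows from Theorem \ref{thm:classifying}. For the rest, take $G=\bbT$, $\pi(z)=z1$ and $\sigma(z)=z1$, and use Corollary \ref{cor:based} with $n=1$.
\end{proof}

\section{Realization of classifying maps by actions}\label{sec:realization}

In this section $G$ is either a compact Lie group or a countable discrete exact group with the Haagerup property.

\begin{theorem}\label{thm:realization}
Let $\A$ be a unital UCT Kirchberg algebra.
\begin{enumerate}
\item Every map $BG\to B\Aut(\A)$ is homotopic to $B\alpha$ for an admissible action $\alpha$.
\item Let $G$ be discrete and torsion-free. Admissible actions $\alpha,\beta$ on $\A$ are very strongly cocycle conjugate if and only if $B\alpha\simeq B\beta$. If $\A$ is of finite type, every action of $G$ on $\A$ is dualizable.
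\end{enumerate}
\end{theorem}

For torsion-free amenable groups and stable Kirchberg algebras, the corresponding description of actions by classifying maps is Izumi's conjecture, established by Meyer \cite{Me21} and Gabe--Szab\'o \cite{GS}.

\begin{lemma}\label{lem:generator}
There are a nuclear $G$-$C^*$-algebra $P$ and a morphism $\eta:\bbC\to\Res P$ such that restriction followed by composition with $\eta$ gives equivalences
\[
\Map(P,X)\simeq\Map(\bbC,\Res X),\qquad\Map(bP,Y)\simeq\Map(\bbC,i^*Y)
\]
for all $X\in\bKK^G$ and $Y\in\Fun(BG,\bKK)$.
\end{lemma}
\begin{proof}
The space $G$ is a countable set or a finite complex. So $i^*$ has a left adjoint $i_!$, and $i^*i_!\B$ is the colimit of the constant diagram $\B$ on the space $G$.

For discrete $G$, take $P=C_0(G)$ and $\eta=[\delta_1]$. The first equivalence is the adjunction between induction and restriction \cite[Section 3.2]{MN}. The morphism $i_!\bbC\to bP$ adjoint to $\eta$ has underlying morphism $\bigoplus_{g}\bbC\to C_0(G)$ with components $[\delta_g]$. It is therefore an equivalence, which gives the second one.

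For compact $G$, let $Z=C(G)$ with the left translation action, and let $\epsilon:Z\to\bbC$ be evaluation at $1$. By Frobenius reciprocity \cite[Section 3.2]{MN}, $\epsilon$ induces
\begin{equation}\label{eq:Frob1}
\Map(\bbC,Z\otimes X)\simeq\Map(\bbC,\Res X).
\end{equation}
Now $i^*$ also has a right adjoint $i_*$, given by limits over the finite complex $G$. The morphism $bZ\to i_*\bbC$ adjoint to $\epsilon$ has underlying morphism $C(G)\to\bbC^G$ given by the evaluations at $g^{-1}$, $g\in G$. It is an equivalence by Lemma \ref{lem:cotensor}. Since tensor products preserve finite limits, $bZ\otimes Y\simeq i_*\bbC\otimes Y\simeq i_*i^*Y$. Hence $\epsilon$ induces
\begin{equation}\label{eq:Frob2}
\Map(\one,bZ\otimes Y)\simeq\Map(\bbC,i^*Y).
\end{equation}
By equivariant Poincar\'e duality for closed manifolds (\cite[Section 4]{Kas}, \cite{EM}), $Z$ has the dual $P=C_0(TG)$ in $\bKK^G$. Put $\eta=D\epsilon$. As $b$, $\Res$ and $i^*$ are symmetric monoidal, \eqref{eq:Frob1} and \eqref{eq:Frob2} become the required equivalences.
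\end{proof}

Let $\cL\subset\bKK^G$ be the smallest full stable subcategory which contains $P$ and is closed under equivalences and countable sums. Its objects are nuclear by Lemma \ref{lem:models}. Recall that the UCT class is the subcategory of $\bKK$ generated in the same way by $\bbC$.

\begin{lemma}\label{lem:lift}
The map $b:\Map(X,X')\to\Map(bX,bX')$ is an equivalence for $X\in\cL$ and $X'\in\bKK^G$. Every $Y\in\Fun(BG,\bKK)$ with $i^*Y$ in the UCT class is equivalent to $bX$ for some $X\in\cL$.
\end{lemma}
\begin{proof}
The first assertion holds for $X=P$ by Lemma \ref{lem:generator}. It extends to $\cL$ because $b$ is exact and preserves countable sums. It follows that the essential image $b\cL$ is a stable subcategory closed under countable colimits. It contains $bP\simeq i_!\bbC$, hence $i_!\B$ for all $\B$ in the UCT class.

The functor $i^*i_!$ preserves the UCT class. So all terms $(i_!i^*)^{n+1}Y$ of the bar resolution of $Y$ lie in $b\cL$. The resolution splits after applying $i^*$, which detects equivalences and preserves countable colimits. Its colimit is therefore $Y$, and $Y\in b\cL$.
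\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realization}]
(i) Let $f$ be such a map and write $f^*\kappa_\A=(Y,v)$. By Lemma \ref{lem:lift} there are $X_0\in\cL$ and $d:X_0\to\bbC$ with $b(d)$ an equivalence. By the same lemma there are $X_1\in\cL$, an identification $bX_1\simeq Y$, and $w:X_0\to X_1$ with $b(w)\simeq v\circ b(d)$. Form the pushout
\[
\begin{CD}
X_0@>{w}>>X_1\\
@V{d}VV @VVV\\
\bbC@>{u}>>X.
\end{CD}
\]
Both vertical maps become equivalences under $b$, so $b(X,u)\cong(Y,v)$. By Lemma \ref{lem:models}, $X$ is nuclear and $(X,u)\cong\langle\alpha\rangle$ for an admissible action $\alpha$ on a unital Kirchberg algebra. This algebra is isomorphic to $\A$, because $i^*(Y,v)\cong(\A,u_\A)$. Now $(B\alpha)^*\kappa_\A\cong f^*\kappa_\A$, and Proposition \ref{prop:component} gives $B\alpha\simeq f$.

(ii) For a group with the Haagerup property, a morphism in $\KK^G$ is invertible if its restrictions to all compact subgroups are (\cite{HK}, \cite[Theorem 8.5]{MN}). So here $\Res$, and hence $b$, detects equivalences. Suppose that $\Res X'$ is in the UCT class. Lemma \ref{lem:lift} gives $X\in\cL$ and a morphism $X\to X'$ inverted by $b$, so $X'\in\cL$. Thus $b$ restricts to a symmetric monoidal equivalence between the full subcategories of $\bKK^G$ and $\Fun(BG,\bKK)$ on the objects whose underlying object is in the UCT class. All objects of the first subcategory are nuclear.

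In particular $\langle\alpha\rangle\cong\langle\beta\rangle$ if and only if $b\langle\alpha\rangle\cong b\langle\beta\rangle$. Theorem \ref{thm:GS} (iii) and Proposition \ref{prop:component} turn this into the first assertion. If $\A$ is of finite type, then $b(\A,\alpha)$ is pointwise dualizable, with duals in the UCT class. So it is dualizable in the second subcategory, and $(\A,\alpha)$ is dualizable in the first.
\end{proof}

\begin{corollary}\label{cor:partner}
For every action $\alpha$ of $G$ on a Kirchberg algebra $\A$ of finite type there is an admissible action $\beta$ on $\hA$ with $\Phi_\A\circ B\alpha\simeq B\beta$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:realization} (i) to the map $\Phi_\A\circ B\alpha$.
\end{proof}

\section{Examples of reciprocal actions}\label{sec:examples}

\noindent{\bf 1.} \emph{Cuntz algebras.}
If all entries of $A$ are $1$, then $G_A=U(N)$ and $\OATI=\OI$. The canonical action of $U(N)$ on $\cO_N$ is reciprocal to its quasi-free action on $P_N\OI P_N\cong M_{N-1}(\OI)$. Since $\sC$ is a point, the fiber of $u_{\cO_N}$ is $1-[\bbC^N]:\bbC\to\bbC$. So the reciprocal is $\bbC$, pointed by the element $1-[\bbC^N]$ of the representation ring.

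Take $N=3$ and the circle action $\alpha_z=\gamma^A_{z^2}$, with reciprocal $\beta_z=\hat\gamma^A_{z^2}$. Both have trivial class in $\pi_1$, because $\pi_1(\Aut(\cO_3))\cong\Z/2\Z$ \cite{Da}. The bundle over $\bbC P^2$ associated with $\beta$ has section algebra $(C(S^5)\otimes\widehat{\cO}_3)^{\bbT}$. Its $\K_0$-group is
\[
\K_0^{\bbT}(C(S^5)\otimes\widehat{\cO}_3)\cong\K^0(\bbC P^2)=\Z[x]/(x^3),
\]
and its unit has class $1-3(1+x)^2=-2-6x-3x^2$. This is not divisible by $2$, whereas the unit class of $C(\bbC P^2)\otimes M_2(\OI)$ is. So $B\beta$ is not null-homotopic, and by Corollary \ref{cor:gauge} neither is $B\alpha$.

\medskip
\noindent{\bf 2.} \emph{What the reciprocal gauge action remembers.}
Suppose that $\hat\gamma^A$ and $\hat\gamma^B$ are conjugate. By Corollary \ref{cor:gauge} and Lemma \ref{lem:formal}, $\langle\gamma^A\rangle\cong\langle\gamma^B\rangle$. Bentmann and Meyer \cite{BM} showed that $\KK^{\bbT}$-equivalence of $\gamma^A$ and $\gamma^B$ amounts to shift equivalence of $A$ and $B$ over $\Z$. Thus $\hat\gamma^A$ determines the nonzero spectrum of $A$, and with it the entropy of the Markov shift.

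\medskip
\noindent{\bf 3.} \emph{Actions of $\Z^2$.}
Izumi and Matui \cite[Section 8]{IM} classified the locally $\KK$-trivial outer $\Z^2$-actions on a unital Kirchberg algebra $\A$, up to $\KK$-trivial cocycle conjugacy, by the elements of $\KK^1(\A,\A)$ which annihilate $[1_\A]_0$. All automorphisms of $\cO_N$ and of $M_{N-1}(\OI)$ are $\KK$-trivial. So the first algebra has $N-1$ cocycle conjugacy classes of outer $\Z^2$-actions, and the second has one. For $N\ge3$ this shows that very strong cocycle conjugacy cannot be replaced by cocycle conjugacy in Theorem \ref{thm:main0}.

\end{document}
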